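\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{terminology}[theorem]{Terminology}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\hg}{\mathfrak{g}}
\newcommand{\hp}{\mathfrak{p}}
\newcommand{\hq}{\mathfrak{q}}
\newcommand{\hr}{\mathfrak{r}}
\newcommand{\hs}{\mathfrak{s}}
\newcommand{\htt}{\mathfrak{t}}
\newcommand{\hu}{\mathfrak{u}}
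\newcommand{\hv}{\mathfrak{v}}
\newcommand{\hw}{\mathfrak{w}}
\newcommand{\hx}{\mathfrak{x}}
\newcommand{\rest}{\mathord{\restriction}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\rge}{rge}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title{HOD-Berkeley cardinals are consistent with the Axiom of Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct elementary self-embeddings of the levels of HOD in the ZFC extension of a minimal Nairian model. In that extension, every transitive set in HOD which contains $\omega_1$ admits an elementary embedding into itself with countable critical point. Thus, relative to a Woodin limit of Woodin cardinals,
\begin{enumerate}
\item ZFC is consistent with the existence of a HOD-Berkeley cardinal in the sense of Bagaria, Koellner and Woodin, and
\item ZFC does not prove that any rank initial segment of HOD above $\omega_1$ is rigid.
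\end{enumerate}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Berkeley cardinal asks for self-embeddings of all large transitive sets, and so it contradicts the Axiom of Choice by Kunen's theorem \cite{Ku}. Bagaria, Koellner and Woodin \cite{BKW} considered the weakening in which the sets must belong to $\HOD$, while the embeddings need not.

\begin{definition}
A cardinal $\delta$ is \textbf{HOD-Berkeley} if for every transitive $M\in\HOD$ with $\delta\in M$ and every $\eta<\delta$, there is an elementary $j\colon M\to M$ with $\eta<\crit(j)<\delta$.
\end{definition}

Blue, Larson and Sargsyan \cite{BLS2} forced the Axiom of Choice over a minimal Nairian model $N$. In this paper we show that their extension has HOD-Berkeley cardinals. Below, $\xi$ is the height of $N$, and $\mH|\xi$ is the $\HOD$ of the ambient determinacy model up to $\xi$.

\begin{theorem}\label{main}
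Let $N$ be the minimal Nairian model of Notation \ref{setup}. Suppose that $N[G]\models\ZFC$ is an extension by a homogeneous definable class forcing which adds no countable sequences of ordinals, such as the forcing of \cite{BLS2}. Suppose that
\begin{enumerate}
\item $\lambda<\xi$ is a strong cardinal of $\mH$,
\item $\delta<\lambda$ is either $\omega_1$ or a strong cardinal of $\mH$, and
\item $A\in\mH|\lambda$.
\end{enumerate}
Then for club many $\beta<\delta$ there is in $N[G]$ an elementary embedding $j\colon\mH|\lambda\to\mH|\lambda$ with $\crit(j)=\beta$ and $j(A)=A$. In particular,
\[N[G]\models\text{``$\omega_1$ is a HOD-Berkeley cardinal.''}\]
\end{theorem}

The interest of such embeddings comes from the analogy between $\HOD$ and $L$. By the work of Jensen, Kunen and Silver, if $L$ fails to approximate $V$, then there are nontrivial embeddings of $L$ and of its levels into themselves. Woodin's HOD Dichotomy provides a corresponding alternative for $\HOD$, but it provides no embeddings. The HOD-Berkeley cardinals of \cite{BKW} are a candidate for the missing analogue of $0^\#$. To our knowledge, the only previous source of models of $\ZFC$ with such a cardinal was a Berkeley cardinal, together with enough further structure to force Choice. That starting hypothesis is itself refuted by $\ZFC$.

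There are two well-known restrictions on embeddings of $\HOD$. Hamkins, Kirmayer and Perlmutter \cite{HKP} showed that no nontrivial $j\colon\HOD\to\HOD$ is definable from parameters. Goldberg \cite{Go} showed that there is no such $j$ at all if there is a strongly compact cardinal and the HOD Hypothesis holds. The positive results have been bounded in height. Schlutzenberg \cite{Sch2} obtained a model of $\ZF$ with a nontrivial $j\colon V_{\lambda+2}\to V_{\lambda+2}$ from $I_0$. The result closest to ours is the following.

\begin{theorem}[Blue--Sargsyan \cite{BS}]\label{bs}
Assume $\AD^+$. If $M$ is a transitive set of wellordered cardinality less than $\Theta$ and $\omega_1\subseteq M$, then club many countable ordinals are critical points of elementary embeddings from $M$ to $M$.
\end{theorem}

Since $\xi$ is below the $\Theta$ of the ambient determinacy model, Theorem \ref{bs} gives self-embeddings of each $\mH|\lambda$ in that model. It does not put them in $N$ or in $N[G]$, where $\lambda$ can be arbitrarily far above the continuum.

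In \cite{BLS2} it is shown that every uncountable regular cardinal of $N[G]$ is $\omega$-strongly measurable in $\HOD$. Further measures and ideals were obtained from $N$ by Goldberg and Sargsyan \cite{GS} and by Mohammadpour and Sargsyan \cite{MS}. Theorem \ref{main} adds the embeddings to this picture.

Sargsyan has shown that the hypotheses of \cite{BLS2} are consistent relative to a Woodin limit of Woodin cardinals.\footnote{We quote this from \cite{BLS1,BLS2}; in \cite{MS} it is described as unpublished. It is not used in the proof of Theorem \ref{main}.} Hence:

\begin{corollary}
If $\ZFC$ + ``there is a Woodin limit of Woodin cardinals'' is consistent, then so is $\ZFC$ + ``there is a HOD-Berkeley cardinal.''
\end{corollary}

Since $\HOD^{N[G]}\subseteq\mH|\xi$, the next corollary follows by choosing $A$ suitably.

\begin{corollary}
The following hold in $N[G]$.
\begin{enumerate}
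\item For every $\alpha>\omega_1$ there is a nontrivial elementary $j\colon V_\alpha^{\HOD}\to V_\alpha^{\HOD}$.
\item Every ordinal definable structure in a finite language whose universe is an uncountable ordinal is isomorphic to a proper elementary substructure of itself.
\end{enumerate}
\end{corollary}

The idea that we take from \cite{BLS2} is that of an \emph{iteration set}. The hod pairs whose direct limit is $\mH$ are too complex to belong to $N$. But $N$ contains the bounded parts of the ranges of their direct limit maps, and so any construction which depends only on such a bounded part can be carried out in $N$. We show that the property of being an extendible initial segment of a self-embedding of $\mH$ is of this kind, for a suitable notion of extendibility. We also show that this property survives increasing unions. The Axiom of Choice in $N[G]$ then lets us assemble an embedding from pieces, which need not come from any one hod pair.

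\subsection{Problems}
We do not obtain an embedding of all of $\HOD$. If $\theta$ were inaccessible and above a HOD-Berkeley cardinal, then $(V_\theta,V_{\theta+1})$ would have one, since $\HOD^{V_\theta}$ is a transitive member of $\HOD$. But the model of \cite{BLS2} has no inaccessible cardinals, and our proofs use the minimality of $N$.

\begin{question}
Does Theorem \ref{main} hold for Nairian models with inaccessible cardinals?
\end{question}

\begin{question}
What is the exact consistency strength of $\ZFC$ + ``there is a HOD-Berkeley cardinal''?
\end{question}

\subsection{Reader's guide}
The results that we import are stated in \textsection\ref{sec:prelim}. The new work is divided as follows.
\medskip

\noindent (1) Part 1 shows that the direct limit map of a hod pair is locally determined. Theorem \ref{nested} treats two pairs of which one embeds in the other. Theorem \ref{change} treats hulls of $\mH$ generated over two unrelated pairs. Both extend the uniqueness phenomenon of \cite[Theorem 12.6]{BLS2} to pairs which are not iterates.
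\medskip

\noindent (2) These theorems show that \emph{admissibility} of a map on ordinals (Definition \ref{adm}) can be recognized in $N[G]$ and is preserved at limits.
\medskip

\noindent (3) Part 2 shows that an admissible map continues to a self-embedding of $\mH$ (Theorem \ref{continue}), and that short pieces of the continuation belong to $N[G]$ (Theorem \ref{member}). Theorem \ref{main} is then proved by recursion in \textsection\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}[The set up]\label{setup}
We work in the setting of \cite[Notation 9.1]{BLS2}, and write $V$ for the determinacy model called $M$ there. Let $\hp_0$ be the least branch hod pair called $\hp|\mathfrak{d}$ there. Its premouse satisfies $\ZFC$.
\begin{enumerate}
\item $\mI$ is the set of hod pairs which are mouse equivalent to $\hp_0$. The premice of pairs $\hq,\hr,\hs,\dots$ are denoted by $Q,R,S,\dots$.
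\item $\mH$ is the direct limit of $\mI$, and $\pi_\hq\colon Q\to\mH$ is the direct limit map. The \textbf{trace} of $\hq$ is $Z_\hq=\rge(\pi_\hq)$.
\item $\xi$ is the least inaccessible limit of strong cardinals of $\mH$, and $N$ is the Nairian model at $\xi$.
\end{enumerate}
The objects $\mI$, $\mH$ and $\hq\mapsto\pi_\hq$ are ordinal definable. The universe of $\mH|\xi$ is $\HOD\cap V_\xi$, and $\omega_1$ is the least measurable cardinal of $\mH$.
\end{notation}

\begin{fact}[\cite{BLS1}; {\cite[Theorems 1.2, 1.3, 8.7 and \textsection12]{BLS2}}]\label{nfacts}\
\begin{enumerate}
\item $N$ is an ordinal definable transitive model of $\ZF$ of height $\xi$. For $\lambda<\xi$ it contains $\mH|\lambda$ and all countable subsets of $\mH|\lambda$.
\item If a subset of an element of $N$ is ordinal definable in $V$ from an element of $N$, then it belongs to $N$.
\item The strong cardinals of $\mH$ below $\xi$ are regular in $N$.
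\item There is a homogeneous, countably closed, definable class forcing which forces $\ZFC$ over $N$.
\end{enumerate}
\end{fact}

By an \textbf{iterate} we mean a countable iterate with no drop on the main branch, equipped with its tail strategy. The iteration map is $\pi_{\hq,\hr}$. We use Jensen indexing, and $\lambda(E)$ is the image of $\crit(E)$ under the ultrapower map. A tree is \textbf{above} $\rho$ if all its critical points are at least $\rho$. An \textbf{embedding of pairs} $k\colon\hq\to\hr$ is an elementary map $Q\to R$ under which the strategy of $\hr$ pulls back to that of $\hq$.

\begin{fact}[\cite{St,SS}]\label{pairs}\
\begin{enumerate}
\item Pullbacks of hod pairs under elementary maps are hod pairs. Iteration maps are embeddings of pairs, and so are the maps obtained by copying a tree along an embedding of pairs.
\item Any countably many members of $\mI$ have a common iterate. If there are embeddings of pairs $\hq\to\hr\to\hs$ with $\hq,\hs\in\mI$, then $\hr\in\mI$.
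\item (Dodd--Jensen) If $\hr$ is an iterate of $\hq$ and $k\colon\hq\to\hr$ is an embedding of pairs, then $\pi_{\hq,\hr}\leq k$ on the ordinals.
\item (Full normalization) Every iterate $\hr$ of $\hq$ is reached by a unique normal tree, which is obtained by removing least disagreements with $R$. The strategy of $\hr$ and the map $\pi_{\hq,\hr}$ depend only on $\hq$ and $R$.
\item If $\gamma$ is inaccessible in $Q$, then trees on $\hq|\gamma$ can be regarded as trees on $\hq$, compatibly with the strategies and their tails.
\end{enumerate}
\end{fact}

\begin{fact}[Minimal copies \cite{Sch1,SS}]\label{copy}
Let $k\colon\hq\to\hr$ be an embedding of hod pairs satisfying $\ZFC$. Let $\rho$ be a limit cardinal of $Q$ such that $R$ is generated by $\rge(k)\cup k(\rho)$, and let $E$ be the extender of length $k(\rho)$ derived from $k$. Let $\hs$ be an iterate of $\hq$ by a normal tree above $\rho$. Then $\mathrm{Ult}(S,E)$ is the premouse of an iterate $k_*\hs$ of $\hr$ by a normal tree above $k(\rho)$. The ultrapower map $k^\hs\colon\hs\to k_*\hs$ is an embedding of pairs, and
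\[k^\hs\circ\pi_{\hq,\hs}=\pi_{\hr,k_*\hs}\circ k.\]
If the first tree is based on $Q|\gamma$ for an inaccessible $\gamma>\rho$, then the second is based on $R|k(\gamma)$.
\end{fact}

The second tree is Schlutzenberg's minimal copy. Its models and exit extenders are the ultrapowers by $E$ of those of the first tree, and the new extenders are on the appropriate sequences by condensation. The factor maps form a weak tree embedding of this tree into the ordinary copy. The assertions about strategies are then an instance of the very strong hull condensation theorem of Siskind and Steel.

We call $k_*\hs$ the \textbf{pushforward} of $\hs$ along $k$. Since $Q$ and $S$ have the same subsets of $\rho$, the maps $k^\hs$ and $k$ agree on $\rho+1$. Pushing forward along a composition is the same as pushing forward twice. This is clear for the premice, and follows for the pairs from Fact \ref{pairs}(4).

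\begin{terminology}
Let $Q$ be $\mH$ or the premouse of a member of $\mI$. The following notions apply to ordinals below the least inaccessible limit of strong cardinals of $Q$.
\begin{enumerate}
\item A \textbf{marker} is an ordinal which is $0$, a strong cardinal, or a limit of strong cardinals.
\item A \textbf{cut} is a nonmeasurable inaccessible $\gamma$ such that every strong cardinal of $Q|\gamma$ is strong in $Q$.\footnote{These are the inaccessible proper cutpoints of \cite{BLS2}.}
\end{enumerate}
\end{terminology}

A marker which is a limit of strong cardinals is singular. Every nonzero marker is a limit of cuts. Indeed, if $\kappa$ is strong and $\nu<\kappa$ is singular with $Q|\nu\prec Q|\kappa$, then the least inaccessible above $\nu$ is a cut. The least measurable cardinal is also a limit of cuts.

The next fact comes from the analysis of normal trees in \cite[\textsection9]{BLS1}. It is used in this form in the proof of \cite[Theorem 12.6]{BLS2}.

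\begin{fact}\label{split}
Let $\htt$ be an iterate of $\hq\in\mI$ by the normal tree $\mathcal T$.
\begin{enumerate}
\item If $\kappa$ is a marker of $T$, then there is $\hr$ on the main branch such that $R$ is generated by $\rge(\pi_{\hq,\hr})\cup\kappa$ and the rest of $\mathcal T$ is a normal tree on $\hr$ above $\kappa+1$.
\item Suppose that $\mathcal T$ is above $\kappa+1$ and that $\gamma>\kappa$ is a cut of $Q$, with no marker in $(\kappa,\gamma)$. Then $\mathcal T$ consists of a tree based on $Q|\gamma$, leading to an iterate of $\hq$, followed by a tree on that iterate above the image of $\gamma$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Corollary 10.1]{BLS2}} with {\cite[Theorem 11.1]{BLS1}}]\label{catch}
Let $\hq$ be an iterate of $\hp_0$, let $\lambda<\kappa$ be markers of $Q$ which are strong, and let $y\subseteq\pi_\hq(\lambda)$ be countable. Then there are
\begin{enumerate}
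\item an iterate $\hs$ of $\hq$ above $\kappa$ such that $S$ is generated by $\rge(\pi_{\hq,\hs})\cup\pi_{\hq,\hs}(\kappa)$, and
\item an iterate $\hw$ of $\hs$ by a tree based on $S|\pi_{\hq,\hs}(\kappa)$,
\end{enumerate}
such that $y\subseteq Z_\hw$.
\end{fact}

\begin{fact}[{\cite[Theorem 12.6]{BLS2}}]\label{unique}
Let $\hq_0,\hq_1\in\mI$, and let $\gamma\in Z_{\hq_0}\cap Z_{\hq_1}$ be a cut of $\mH$ such that $Z_{\hq_0}\cap\mH|\gamma=Z_{\hq_1}\cap\mH|\gamma$. Let $\hs$ be an iterate of the corresponding common initial segment of $\hq_0$ and $\hq_1$, and let $\hv_n$ be the result of applying the same tree to $\hq_n$. Then $\pi_{\hv_0}\rest S=\pi_{\hv_1}\rest S$.
\end{fact}

\part{Direct limit maps are local}

\section{Hulls and stations}

Let $X\prec\mH$ be countable and contain a trace. Choose $\htt\in\mI$ with $X\subseteq Z_\htt$, and pull the strategy of $\htt$ back to the transitive collapse of $X$. By Fact \ref{pairs}, the resulting \textbf{hull pair} of $X$ is independent of $\htt$ and belongs to $\mI$. Inclusions between such hulls induce embeddings of pairs, which we call \textbf{natural}. The hull pair of $Z_\hq$ is $\hq$, so a member of $\mI$ is determined by its trace.

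\begin{notation}
For $\hq\in\mI$ and a set $Y\subseteq\xi$, let
\[Z_\hq[Y]=\{f(s): f\in Z_\hq,\ s\in Y^{<\omega}\}\prec\mH.\]
If $Y$ is countable, then $\hq[Y]$ is the hull pair of $Z_\hq[Y]$. We say that $\hq[Y]$ is \textbf{exact} if its trace is $Z_\hq[Y]$, that is, if its direct limit map is the uncollapse.
\end{notation}

\begin{lemma}\label{dj}
Let $i\colon\hq\to\hr$ and $k\colon\hr\to\htt$ be embeddings of pairs in $\mI$ with $\pi_\htt\circ k\circ i=\pi_\hq$. Then $\pi_\hr\circ i=\pi_\hq$.
\end{lemma}

\begin{proof}
Applying Dodd--Jensen in a common iterate, we get $\pi_\hq\leq\pi_\hr\circ i\leq\pi_\htt\circ k\circ i$ on the ordinals. Every element of $Q$ is definable from an ordinal.
\end{proof}

Thus the natural map $\hq\to\hq[Y]$ commutes with the direct limit maps. It follows that a hull which is generated by traces is exact.

\begin{definition}
Let $\hq\in\mI$, and let $\beta<\xi$ be a limit of cuts of $\mH$. Let $\beta^\sharp$ be the least ordinal $\geq\beta$ in $Z_\hq[\beta]$. We say that $\beta$ is a \textbf{station} for $\hq$ if $\beta^\sharp$ is a marker or belongs to $Z_\hq$.
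\end{definition}

By Fact \ref{split}(1), each nonzero marker $\beta$ is a station with $\beta^\sharp=\beta$. So is each limit of cuts which lies in $Z_\hq$. The proof of the next lemma adapts the argument of \cite[\textsection3]{BLS2} that closure points of a hull are critical points.

\begin{lemma}\label{station}
Let $\htt$ be an iterate of $\hq\in\mI$, let $\beta=\pi_\htt(\rho)$ be a station for $\hq$, and let $Y=Z_\htt\cap\beta$. Then $\hq[Y]$ is exact and is an iterate of $\hq$, and $\htt$ is an iterate of $\hq[Y]$ by a normal tree above $\rho$. The iteration maps are the natural maps.
\end{lemma}

\begin{proof}
If $\beta$ is a marker, this is Fact \ref{split}(1). Otherwise let $\kappa$ be the largest marker of $T$ below $\rho$. By the same fact, we may replace $\hq$ by a pair on the main branch and assume that the tree $\mathcal T$ from $\hq$ to $\htt$ is above $\kappa+1$. This does not change $Z_\hq[\beta]$. The next marker after $\kappa$ is now in $\rge(\pi_{\hq,\htt})$. So in either case of the definition, $\beta^\sharp=\pi_\htt(\rho^\sharp)$ for some $\rho^\sharp\in\rge(\pi_{\hq,\htt})$. Since $\rho$ is a limit of cuts,
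\begin{equation}\label{nostrong}
\text{no $\mu\in(\kappa,\rho)$ is strong in $T|\rho$.}
\end{equation}

Let $\hr$ be the first pair on the main branch such that the branch embedding from $R$ to $T$ is the identity on $\rho$. Let $E$ be used on the branch before $\hr$, say applied to $M$, and let $\mu=\crit(E)<\rho$. We claim that $\lambda(E)\leq\rho$. Suppose not. The branch embedding $i\colon M\to T$ has $\rho^\sharp$ in its range, so $\lambda(E)\leq\rho^\sharp$. For $g\colon\mu^n\to\mu$ in $M$ and $a\in\rho^n$, the ordinal $i_E(g)(a)=i(g)(a)$ is therefore below $\rho^\sharp$. It belongs to the hull of $\rge(\pi_{\hq,\htt})\cup\rho$, so it is below $\rho$. Thus $E\rest\rho$ is a whole proper initial segment of $E$. By the initial segment condition it belongs to $T$, contradicting (\ref{nostrong}). Hence $R$ is generated by $\rge(\pi_{\hq,\hr})\cup\rho$.

It remains to see that the rest of $\mathcal T$ is above $\rho$. It is then a tree on $\hr$, since $\lambda(E)\leq\rho$ for all earlier $E$, and consequently $Z_\hr=Z_\hq[Y]$. The extenders in the rest of $\mathcal T$ have length greater than $\rho$. Suppose that $F$ is the first of them with $\crit(F)<\rho$. The model containing $F$ is obtained from $R$ by iterating above $\rho$, and $\rho$ is a limit cardinal of $R$. So $F\rest\zeta\in R|\rho=T|\rho$ for all $\zeta<\rho$. This again contradicts (\ref{nostrong}).
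\end{proof}

The next lemma says that adding small ordinals to a hull commutes with iterating above them.

\begin{lemma}\label{free}
Let $\hr\in\mI$, let $\rho$ be a limit of cuts of $R$, and let $\hu$ be an iterate of $\hr$ by a normal tree above $\rho$. Let $Y\subseteq\pi_\hu(\rho)$ be countable, and let $k\colon\hr\to\hr[Y]$ be the natural map. Then $k_*\hu=\hu[Y]$, and $k^\hu$ is the natural map.
\end{lemma}

\begin{proof}
Let $\beta=\pi_\hu(\rho)$. It is a station for $\hu$. If $f\colon\rho^n\to\rho$ is in $R$, then $\rho$ is closed under $\pi_{\hr,\hu}(f)$, so $\beta$ is closed under $\pi_\hr(f)$. Hence $Z_\hr[\beta]\cap\pi_\hr(\rho)=\beta$, and $\beta$ is also a station for $\hr$.

By two applications of Lemma \ref{station}, there is a countable $Y'$ with $Y\subseteq Y'\subseteq\beta$ such that $\hu'=\hu[Y']$ is an iterate of $\hu$, $\hr'=\hr[Y']$ is an iterate of $\hr$, and $\hu'$ is an iterate of $\hr'$ above
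\[\rho'=\pi_{\hu,\hu'}(\rho)=\pi_{\hr,\hr'}(\rho).\]
For $B\subseteq\rho^n$ in $R$ we have $B=\pi_{\hr,\hu}(B)\cap\rho^n$, and so
\[\pi_{\hu,\hu'}(B)=\pi_{\hr,\hu'}(B)\cap(\rho')^n=\pi_{\hr,\hr'}(B).\]
Thus $\pi_{\hu,\hu'}$ is the ultrapower of $U$ by the extender of length $\rho'$ derived from $\pi_{\hr,\hr'}$. By Fact \ref{pairs}(4), $\hu'$ is the pushforward of $\hu$ along $\pi_{\hr,\hr'}$.

Now $\pi_{\hr,\hr'}$ factors through $k$. So $\hu'$ is also the pushforward of $k_*\hu$ along the natural map $\hr[Y]\to\hr'$. This gives an embedding of pairs from $k_*\hu$ to $\hu'$ whose composition with $\pi_{\hu'}$ has range $Z_\hu[Y]$. The lemma follows.
\end{proof}

\section{Locality I: nested pairs}

The following lemma is the inductive step in both locality theorems.

\begin{lemma}\label{step}
Let $\hq_0,\hq_1\in\mI$, and let $\gamma$ be a cut of both $Q_0$ and $Q_1$, with $Q_0|\gamma=Q_1|\gamma$. Let $\alpha<\gamma$, and let $\kappa$ be the largest marker $\leq\alpha$. Suppose that for every countable $y\subseteq\pi_{\hq_0}(\kappa)$ there are $\hw_0,\hw_1\in\mI$ and embeddings of pairs $i_n\colon\hq_n\to\hw_n$ such that
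\begin{enumerate}
\item $i_0$ and $i_1$ agree on $Q_0|\gamma$ and at $\gamma$, and $\hw_0|i_0(\gamma)=\hw_1|i_1(\gamma)$,
\item $\pi_{\hw_n}\circ i_n$ agrees with $\pi_{\hq_n}$ on $Q_n|\gamma$, and
\item $\pi_{\hw_0}$ and $\pi_{\hw_1}$ agree below $i_0(\kappa)$, and $y\subseteq Z_{\hw_0}$.
\end{enumerate}
Then $\pi_{\hq_0}(\alpha)=\pi_{\hq_1}(\alpha)$.
\end{lemma}

\begin{proof}
Write $\pi_n=\pi_{\hq_n}$. The two premice have the same markers below $\gamma$, since $\gamma$ is a cut. Clearly $\pi_0$ and $\pi_1$ agree below $\kappa$. Given $y$ and a tuple $s$ from $y$, let $\bar s$ be its common preimage under $\pi_{\hw_0}$ and $\pi_{\hw_1}$. For $f\in Q_0|\gamma$ and $n<2$,
\begin{equation}\label{same}
\pi_n(f)(s)=\pi_{\hw_n}\bigl(i_0(f)(\bar s)\bigr).
\end{equation}

We first show that $\pi_0(\kappa)=\pi_1(\kappa)$. This is trivial if $\kappa=0$. If $\kappa$ is strong, then it is the least strong cardinal above some smaller ordinal, and we use elementarity. Otherwise there is a cofinal $f\colon\tau\to\kappa$ in $Q_0|\gamma$ with $\tau<\kappa$. As $y$ is arbitrary, (\ref{same}) and (3) give $\pi_0(f)=\pi_1(f)$, and we take suprema.

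We may therefore assume that $\alpha>\kappa$. Decreasing $\gamma$, we may also assume that there is no marker in $(\kappa,\gamma)$. Let $\htt$ be a common iterate of $\hq_0$ and $\hq_1$, and let $y=Z_\htt\cap\pi_0(\kappa)$. By Fact \ref{split}(1), $\hr_n=\hq_n[y]$ is an iterate of $\hq_n$, and it iterates to $\htt$ strictly above the image of $\kappa$. By (\ref{same}), the parts of $\hr_0$ and $\hr_1$ below the image of $\gamma$ are obtained from the same hull of the pair $\hw_0|i_0(\gamma)=\hw_1|i_1(\gamma)$. So they are the same pair $\hx$, and $\pi_{\hq_0,\hr_0}(\alpha)=\pi_{\hq_1,\hr_1}(\alpha)$.

By Fact \ref{split}(2), the tree from $\hr_n$ to $\htt$ begins with a normal tree from $\hx$ to an initial segment of $T$, and the rest of it does not move the elements of that initial segment. Both of these trees on $\hx$ remove least disagreements with $T$, and they use the same strategy. So they are equal, and $\pi_{\hq_0,\htt}(\alpha)=\pi_{\hq_1,\htt}(\alpha)$.
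\end{proof}

\begin{theorem}\label{nested}
Let $i\colon\hq_0\to\hq_1$ be an embedding of pairs in $\mI$. Suppose that $\gamma$ is a cut of $Q_0$ and that $i$ is the identity on $\gamma+1$. Then $\pi_{\hq_0}$ and $\pi_{\hq_1}$ agree on $Q_0|\gamma$.
\end{theorem}

\begin{proof}
It is enough to consider ordinals $\alpha<\gamma$. Among all counterexamples $(\hq_0,\hq_1,i,\gamma,\alpha)$, take one with $\pi_{\hq_0}(\alpha)$ least. We verify the hypothesis of Lemma \ref{step}, which gives a contradiction.

Let $\kappa$ and $y$ be as there. By Fact \ref{split}(1), there is an iterate $\hw_0$ of $\hq_0$ with $y\subseteq Z_{\hw_0}$ which is generated by $\rge(i_0)\cup i_0(\kappa)$, where $i_0=\pi_{\hq_0,\hw_0}$. Copy the tree along $i$ in the ordinary way. This gives an iterate $\hv$ of $\hq_1$ and an embedding of pairs $i'\colon\hw_0\to\hv$. Let $\hw_1$ be the collapse of the hull of
\[\rge(\pi_{\hq_1,\hv})\cup i'[i_0(\kappa)]\]
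in $\hv$, with the pullback strategy. Let $i_1\colon\hq_1\to\hw_1$ and $h\colon\hw_0\to\hw_1$ be the induced embeddings, so that $h\circ i_0=i_1\circ i$. By Lemma \ref{dj}, $\pi_{\hw_1}\circ i_1=\pi_{\hq_1}$. This gives (2).

An ordinal of the hull below $\pi_{\hq_1,\hv}(\gamma)$ has the form $\pi_{\hq_1,\hv}(f)(i'(s))$, where $s\in i_0(\kappa)^m$ and $f\colon\kappa^m\to\gamma$ is in $Q_1$. Since $\gamma$ is inaccessible, $f\in Q_0|\gamma$ and $i(f)=f$. So this ordinal is $i'(i_0(f)(s))$. It follows that $h$ is the identity on $i_0(\gamma)+1$, which gives (1).

Finally, if $\zeta<i_0(\kappa)$, then $\pi_{\hw_0}(\zeta)<\pi_{\hq_0}(\alpha)$. So $(\hw_0,\hw_1,h,i_0(\gamma),\zeta)$ is not a counterexample. This gives (3).
\end{proof}

\section{Locality II: changing the certificate}

\begin{notation}\label{cert}
From now on, $\lambda<\kappa^*<\xi$ are strong cardinals of $\mH$, and $\hp$ is an iterate of $\hp_0$ with $\lambda,\kappa^*\in Z_\hp$. Let $\nu$ be the cardinal successor of $\kappa^*$ in $\mH$, and let $Z=Z_\hp\cap\mH|\nu$. Following \cite{BLS2}, we call $\hq\in\mI$ a \textbf{certificate} if $Z_\hq\cap\mH|\nu=Z$.
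\end{notation}

We have $Z\in N$, and the set of certificates is ordinal definable from $Z$. If $\hq$ is a certificate and $Y\subseteq\kappa^*$ is countable, then $Z_\hp[Y]$ and $Z_\hq[Y]$ have the same intersection with $\mH|\kappa^*$. So the pairs $\hp[Y]$ and $\hq[Y]$ agree up to the collapse of $\kappa^*$.

In Theorem \ref{nested} we copied a tree from one pair to the other. Here neither pair embeds in the other. We use Fact \ref{catch} to move the tree into a part which they share.

\begin{theorem}\label{change}
Let $\hq$ be a certificate, and let $Y\subseteq\lambda$ be countable. Suppose that $\hp[Y]$ is an iterate of $\hp$ and that the natural map is the iteration map.\footnote{We do not assume that $\hp[Y]$ is exact.} Then $\pi_{\hp[Y]}$ and $\pi_{\hq[Y]}$ agree below the collapse of $\lambda$.
\end{theorem}

\begin{proof}
Fix $\hq$. Among all $Y$ and all points $\alpha$ of disagreement, minimize $\pi_{\hp[Y]}(\alpha)$. Let $\hq_0=\hp[Y]$ and $\hq_1=\hq[Y]$. Let $\gamma>\alpha$ be a cut below the collapse of $\lambda$. Again we verify the hypothesis of Lemma \ref{step}. Let $\kappa$ and $y$ be as there.

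Apply Fact \ref{catch} to $\hq_0$ and the collapses of $\lambda$ and $\kappa^*$. We obtain an iterate $\hs_0$ of $\hq_0$ and a tree $\mathcal T$ from $\hs_0$ to a pair $\hw_0$ with $y\subseteq Z_{\hw_0}$. Here $\mathcal T$ is based on $S_0|\bar\kappa$, where $\pi_{\hs_0}(\bar\kappa)=\kappa^*$.

Embed $\hq_0$ naturally into a pair whose trace contains $Z_\hp[Y]$, and copy the tree from $\hq_0$ to $\hs_0$ along this embedding. This realizes $\hs_0$ as $\hp[Y^+]$ for some countable $Y^+$ with $Y\subseteq Y^+\subseteq\kappa^*$, in such a way that $\pi_{\hq_0,\hs_0}$ is the natural map. Let $\hs_1=\hq[Y^+]$. Then $\hs_0|\bar\kappa=\hs_1|\bar\kappa$. The natural map $\hq_1\to\hs_1$ is the identity up to the collapse of $\lambda$, because $\pi_{\hq_0,\hs_0}$ is.

Let $\hw_1$ be the result of applying $\mathcal T$ to $\hs_1$, and let $i_n\colon\hq_n\to\hs_n\to\hw_n$ be the composite maps. Clause (1) of Lemma \ref{step} is clear. Clause (2) is clear for $n=0$. For $n=1$ it follows from Theorem \ref{nested}, applied to $\hq_1\to\hs_1$.

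For (3), embed $\hs_0$ and $\hs_1$ naturally into a single $\hg\in\mI$ whose trace contains $Z_\hp[Y^+]\cup Z_\hq[Y^+]$. The two embeddings agree on $S_0|\bar\kappa$, so they copy $\mathcal T$ to the same tree on $\hg$. Compose the final copy maps with the direct limit map of its last model. We get maps $k_n\colon W_n\to\mH$ which agree below the image of $\bar\kappa$. Moreover, $\hw_n$ is the hull pair of $\rge(k_n)$, and we have $Z_\hp\subseteq\rge(k_0)$ and $Z_\hq\subseteq\rge(k_1)$. Let
\[Y'=\rge(k_0)\cap\lambda=\rge(k_1)\cap\lambda,\]
and let $\bar\lambda$ be its order type.

The natural maps $\hp[Y']\to\hw_0$ and $\hq[Y']\to\hw_1$ are the identity on $\bar\lambda$. By Theorem \ref{nested},
\[\pi_{\hw_0}\rest\bar\lambda=\pi_{\hp[Y']}\rest\bar\lambda\qquad\text{and}\qquad\pi_{\hw_1}\rest\bar\lambda=\pi_{\hq[Y']}\rest\bar\lambda.\]
The pair $\hp[Y']$ is the hull of $\rge(\pi_{\hp,\hw_0})\cup\bar\lambda$ in $\hw_0$. So by Fact \ref{split}(1), $Y'$ satisfies the hypothesis of the theorem. For $\zeta<i_0(\kappa)$ we have $\pi_{\hp[Y']}(\zeta)=\pi_{\hw_0}(\zeta)<\pi_{\hq_0}(\alpha)$. Clause (3) now follows from minimality.
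\end{proof}

We may take $G$ to be generic over $V$, so that $V$ and $N[G]$ lie in a common universe. By Fact \ref{nfacts}, the models $V$, $N$ and $N[G]$ have the same countable subsets of $\lambda\times\lambda$. Below, ``countable set'' always means a countable set of $V$.

\begin{definition}\label{adm}
Let $\hq$ be a certificate.
\begin{enumerate}
\item A function $h\colon Y\to\lambda$ in $V$, with $Y\subseteq\lambda$ countable, is \textbf{$\hq$-admissible} if
\[f(s)\mapsto f(h(s))\qquad(f\in Z_\hq,\ s\in Y^{<\omega})\]
is an isomorphism from $Z_\hq[Y]$ to $Z_\hq[h[Y]]$, and the hull pairs $\hq[Y]$ and $\hq[h[Y]]$ are equal.
\item A function $j\colon\beta\to\lambda$, with $\beta\leq\lambda$, is \textbf{$\hq$-admissible} if its restrictions to countable sets are in $V$ and are $\hq$-admissible.
\item A function is \textbf{admissible} if it is $\hq$-admissible for every certificate $\hq$.
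\end{enumerate}
\end{definition}

Restrictions of $\hq$-admissible maps are $\hq$-admissible. A $\hp$-admissible $j\colon\beta\to\lambda$ extends uniquely to an elementary $\hat\jmath\colon Z_\hp[\beta]\to\mH$ which is the identity on $Z_\hp$. From now on, stations are stations for $\hp$.

\begin{corollary}\label{recognize}
If $\beta\leq\lambda$ is a station, then every $\hp$-admissible $j\colon\beta\to\lambda$ is admissible. Moreover, admissibility of functions in $N[G]$ is definable in $N[G]$ from a parameter.
\end{corollary}

\begin{proof}
Let $\hq$ be a certificate. By Lemma \ref{station}, it is enough to consider countable $Y\subseteq\beta$ such that $\hp[Y]$ is exact and is an iterate of $\hp$. Then $\hp[j[Y]]=\hp[Y]$, so Theorem \ref{change} applies to $j[Y]$. It shows that for $\alpha\in Y$, the direct limit map of $\hq[j[Y]]$ sends the collapse of $j(\alpha)$ to $\alpha$. By Lemma \ref{dj}, it sends the collapse of each $f\in Z_\hq$ to $f$. So the trace of $\hq[j[Y]]$ is $Z_\hq[Y]$, and $j\rest Y$ is $\hq$-admissible.

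The set of countable admissible functions is ordinal definable from $Z$, so it belongs to $N$ by Fact \ref{nfacts}(2). This set is the required parameter.
\end{proof}

\begin{corollary}\label{limit}
Let $\beta\leq\lambda$ be a station, and let $j\colon\beta\to\lambda$ be in $N[G]$. If $j\rest\zeta$ is admissible for all $\zeta<\beta$, then $j$ is admissible.
\end{corollary}

\begin{proof}
By Corollary \ref{recognize}, it is enough to show that $j\rest Y$ is $\hp$-admissible for $Y=Z_\htt\cap\beta$ as in Lemma \ref{station}. The isomorphism clause of Definition \ref{adm} involves only finitely many ordinals at a time, so it holds. Thus $\hp[Y]$ and $\hp[j[Y]]$ have the same premouse.

Let $\alpha\in Y$, and let $\gamma$ be the least cut above $\alpha$. Then $\gamma\in Y$. Let $Y_0=Y\cap(\gamma+1)$. The pair $\hp[Y_0]=\hp[j[Y_0]]$ embeds into both $\hp[Y]$ and $\hp[j[Y]]$ by a map which is the identity up to and including the collapse of $\gamma$. By Theorem \ref{nested}, the direct limit maps of $\hp[Y]$ and $\hp[j[Y]]$ agree at the collapse of $\alpha$. They also agree on the image of $\hp$, by Lemma \ref{dj}. So the two pairs have the same trace, and are therefore equal.
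\end{proof}

\part{Building the embeddings}

\section{Extension I: continuing an admissible map}

\begin{definition}
An admissible $j\colon\beta\to\lambda$ in $N[G]$ is \textbf{suitable} if
\begin{enumerate}
\item $\beta<\lambda$ is a station, and $\beta^\sharp$ is a marker or is $\omega_1$, and
\item if $\beta<\beta^\sharp$, then $j[\beta]$ is bounded in $\hat\jmath(\beta^\sharp)$.
\end{enumerate}
\end{definition}

As in \cite{BS}, we obtain an embedding of the direct limit from embeddings between iterates. The difference is that an initial segment of the embedding is prescribed, and it need not belong to $V$.

\begin{theorem}\label{continue}
Let $j\colon\beta\to\lambda$ be suitable. Then in $V[G]$ there is an elementary $J\colon\mH\to\mH$ such that
\begin{enumerate}
\item $J$ extends $\hat\jmath$,
\item $J\rest\lambda$ is admissible, and
\item if $\beta<\beta^\sharp$, then $J(\beta)>\beta$.
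\end{enumerate}
\end{theorem}

\begin{proof}
Let $\beta^\dagger=\hat\jmath(\beta^\sharp)$. It is a marker or is $\omega_1$, so it is a station. If $\beta=\beta^\sharp$, let $\beta^*=\beta^\dagger$. Otherwise $\beta^\sharp$, and hence $\beta^\dagger$, is a strong cardinal or $\omega_1$. In that case let $\beta^*<\beta^\dagger$ be a limit of cuts with $j[\beta]\subseteq\beta^*$. By Lemma \ref{station}, fix an iterate $\hr_0^*$ of $\hp$ whose trace contains $\beta^*$ and $\beta^\dagger$ and is generated over $Z_\hp$ by ordinals below $\beta^\dagger$.

Call $(\hu,\hr^*)$ a \textbf{frame} if
\begin{itemize}
\item $\hu$ is an iterate of $\hp$ with $\beta\in Z_\hu$, and
\item $\hr^*=\hr_0^*[Y^*]$ is exact, where $Y^*$ is countable and $j[Z_\hu\cap\beta]\subseteq Y^*\subseteq\beta^*$.
\end{itemize}
Since $\beta^*$ is a station for $\hr_0^*$, cofinally many $Y^*$ give exact pairs.

Given a frame, let $\beta=\pi_\hu(\rho)$ and $\hr=\hp[Z_\hu\cap\beta]$. By Lemma \ref{station}, $\hu$ is an iterate of $\hr$ above $\rho$, and $\pi_\hr(\rho)=\beta^\sharp$. Since $j$ is $\hp$-admissible,
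\[k=\pi_{\hr^*}^{-1}\circ\hat\jmath\circ\pi_\hr\]
is an embedding of pairs from $\hr$ to $\hr^*$. We have $\pi_{\hr^*}(k(\rho))=\beta^\dagger$, so $R^*$ is generated by $\rge(k)\cup k(\rho)$. Let $\hu^*=k_*\hu$, which we call the \textbf{target} of the frame. Define a map on $Z_\hu$ by
\begin{equation}\label{defJ}
J_{\hu,\hr^*}\circ\pi_\hu=\pi_{\hu^*}\circ k^\hu.
\end{equation}
It belongs to $V$ and is elementary. By the commutativity in Fact \ref{copy}, it agrees with $\hat\jmath$ on $Z_\hr$. Note that
\begin{equation}\label{high}
J_{\hu,\hr^*}(\beta)=\pi_{\hu^*}(k(\rho))\geq\beta^*.
\end{equation}
If $\beta=\beta^\sharp$, this is an equality, as $\beta\in Z_\hr$. If $\beta<\beta^\sharp$, the inequality is strict, as the preimage of $\beta^*$ in $R^*$ is below $k(\rho)$ and is not moved by $\pi_{\hr^*,\hu^*}$.

\begin{claim}
The maps $J_{\hu,\hr^*}$ are pairwise compatible.
\end{claim}

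\begin{proof}
Frames can be enlarged in either coordinate, and any two have a common enlargement. So it is enough to treat the two coordinates separately.

Suppose first that $\hr^*$ is replaced by $\hr^*[Y^{**}]$, where $Y^{**}\subseteq\beta^*$. By (\ref{high}) and Lemma \ref{free}, the target is replaced by $\hu^*[Y^{**}]$, and $k^\hu$ is composed with the natural map. By Lemma \ref{dj}, the right side of (\ref{defJ}) is unchanged.

Suppose next that $\hu'$ is an iterate of $\hu$ and that $(\hu',\hr^*)$ is a frame. Let $Y'=Z_{\hu'}\cap\beta$. By Lemma \ref{station}, the iteration factors as $\hu\to\hu[Y']\to\hu'$, where the second part is above the preimage of $\beta$. By Lemma \ref{free}, $\hu[Y']$ is the pushforward of $\hu$ along $\hr\to\hr[Y']=\hp[Y']$. Since $k$ factors through this map, the frames $(\hu,\hr^*)$ and $(\hu[Y'],\hr^*)$ have the same target $\hu^*$ and give compatible maps.

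Now push $\hu'$ forward along the embedding $\hu[Y']\to\hu^*$. This embedding has the same derived extender of length $k(\rho)$ as $\hp[Y']\to\hr^*$. So the result has the same premouse as the target of $(\hu',\hr^*)$, and the two ultrapower maps agree. Both pairs are iterates of $\hr^*$, so they are equal by Fact \ref{pairs}(4). The commutativity in Fact \ref{copy} shows that $J_{\hu',\hr^*}$ extends $J_{\hu[Y'],\hr^*}$.
\end{proof}

Let $J$ be the union of these maps. It is elementary, and (1) holds. By (\ref{defJ}), the hull pair of $J[Z_\hu]$ is $\hu$. Since $J$ is the identity on $Z_\hp$, it follows that $J\rest\lambda$ is $\hp$-admissible. So (2) follows from Corollary \ref{recognize}. Finally, $\beta^*\geq\beta$ because $j$ is order preserving, so (3) follows from the strict case of (\ref{high}).
\end{proof}

\section{Extension II: short pieces belong to $N[G]$}

The map $J$ depends on the whole pair $\hp$. We show that below any cut preceding the next marker, it depends only on $j$ and on countable sets in $N$.

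Let $\hu\in\mI$, and let $\beta<\gamma$ be in $Z_\hu$, where $\beta$ is a limit of cuts and $\gamma$ is a cut. Let $X=Z_\hu\cap\mH|\gamma$. For countable $Y\subseteq\beta$, let $\hx_Y$ be the part of $\hu[Y]$ below the collapse of $\gamma$. Since $\gamma$ is inaccessible in $\mH$, this pair depends only on $X$ and $Y$. Call an iterate $\hs$ of $\hx_Y$ \textbf{short} if its normal tree is above the collapse of $\beta$ and the iteration map fixes that ordinal.

For short $\hs$ we define $\tau^X_{Y,S}\colon S\to\mH|\gamma$. Choose a countable $Y'$ with $Y\subseteq Y'\subseteq\beta$ such that $\hu[Y']$ is exact, and let $i\colon\hx_Y\to\hx_{Y'}$ be the natural map. Let $\hv$ be the result of applying the tree from $\hx_{Y'}$ to $i_*\hs$ to the pair $\hu[Y']$. Set
\[\tau^X_{Y,S}=\pi_\hv\circ i^\hs.\]

\begin{lemma}\label{tau}
The map $\tau^X_{Y,S}$ does not depend on $Y'$, and the function $(Y,S)\mapsto\tau^X_{Y,S}$ belongs to $N$. If there is no marker in $(\beta,\gamma)$, then the ranges of these maps cover $\gamma$.
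\end{lemma}

\begin{proof}
Enlarging $Y'$ to $Y''$ replaces $\hv$ by $\hv[Y'']$, by Lemma \ref{free}. By Lemma \ref{dj}, this does not change $\tau^X_{Y,S}$.

Suppose that $\hu'\in\mI$ also has $\gamma$ in its trace and that $Z_{\hu'}\cap\mH|\gamma=X$. Take $Y'=Z_\htt\cap\beta$ for a sufficiently large common iterate $\htt$ of $\hu$ and $\hu'$. By Lemma \ref{station}, both $\hu[Y']$ and $\hu'[Y']$ are exact. So by Fact \ref{unique}, the pairs $\hu$ and $\hu'$ yield the same map. The function $(Y,S)\mapsto\tau^X_{Y,S}$ is therefore ordinal definable from $X$, and it belongs to $N$ by Fact \ref{nfacts}(2).

Finally, let $\alpha<\gamma$, and take an iterate of $\hu$ whose trace contains $\alpha$. Split the iteration at $\beta$ by Lemma \ref{station}, and then at $\gamma$ by Fact \ref{split}(2). The middle part gives a short iterate whose map has $\alpha$ in its range.
\end{proof}

\begin{theorem}\label{member}
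Let $j$, $\beta$ and $J$ be as in the proof of Theorem \ref{continue}. Let $\gamma>\beta$ be a cut such that there is no marker in $(\beta,\gamma)$. Then $J\rest\gamma\in N[G]$.
\end{theorem}

\begin{proof}
Fix a frame $(\hu,\hr^*)$ with $\gamma\in Z_\hu$, and let $\hu^*$ be its target. Use the notation $X$ and $\hx_Y$ for $(\hu,\beta,\gamma)$, and the notation $X^*$ and $\hx^*_Y$ for $(\hu^*,J(\beta),J(\gamma))$. The countable sets $X$, $X^*$ and $J\rest X$ belong to $V$, and hence to $N$.

For countable $Y\subseteq\beta$, the map $J$ induces an embedding of pairs $h\colon\hx_Y\to\hx^*_{j[Y]}$. It is computed from $X$, $X^*$, $J\rest X$ and $j\rest Y$. Its codomain is generated by its range and the ordinals below the collapse of $J(\beta)$, so we can push forward along it. We claim that for every short iterate $\hs$ of $\hx_Y$, with $\hs^*=h_*\hs$,
\begin{equation}\label{formula}
J\circ\tau^X_{Y,S}=\tau^{X^*}_{j[Y],S^*}\circ h^\hs.
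\end{equation}

To see this, choose $Y'\supseteq Y$ as in Lemma \ref{station}, so that $\hu[Y']$ is exact and is an iterate of $\hu$. Choose $Y^*\supseteq j[Y']$ so that $(\hu[Y'],\hr^*[Y^*])$ is a frame. By the proof of Theorem \ref{continue}, its target is $\hu^*[Y^*]$. This pair is exact, being generated by the traces of $\hu^*$ and $\hr^*[Y^*]$.

Let $\hv$ be the iterate of $\hu[Y']$ used to define $\tau^X_{Y,S}$. Then $(\hv,\hr^*[Y^*])$ is a frame. By the same proof, its target $\hv^*$ is the pushforward of $\hv$ along $\hu[Y']\to\hu^*[Y^*]$. The embedding $\hx_Y\to\hx^*_{Y^*}$ factors both through $\hx_{Y'}$ and through $\hx^*_{j[Y]}$. Hence $\hv^*$ is the iterate of $\hu^*[Y^*]$ used to define $\tau^{X^*}_{j[Y],S^*}$. Both sides of (\ref{formula}) are therefore equal to $\pi_{\hv^*}$ composed with the ultrapower map of $S$ given by $\hx_Y\to\hx^*_{Y^*}$.

The premouse $S^*$ and the map $h^\hs$ are computed from $S$ and $h$ by taking an ultrapower. By Lemma \ref{tau} and (\ref{formula}), $J\rest\gamma$ is definable in $N[G]$ from $j$ and parameters in $N$.
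\end{proof}

\section{The extension has HOD-Berkeley cardinals}\label{sec:proof}

We now prove Theorem \ref{main}. Since the forcing is homogeneous and $N$ is ordinal definable, $\HOD^{N[G]}\subseteq\mH|\xi$. In particular, the function
\[c=\langle\cf^{N[G]}(\alpha):\alpha\leq\lambda\rangle\]
belongs to $\mH$. Choose $\kappa^*$ and $\hp$ as in Notation \ref{cert}, with $A,\delta,c\in Z_\hp$. For $\beta\leq\lambda$, the set $Z_\hp[\beta]\cap\kappa^*$ is computed from $Z$. Likewise, the values of $\hat\jmath$ on this set are computed from $Z$ and $j$. By Corollary \ref{recognize}, suitability is therefore definable in $N[G]$.

Let $\eta\leq\lambda$ be $\omega_1$ or a strong cardinal of $\mH$, and let $\eta^-$ be the largest marker below $\eta$. Set
\[C_\eta=\{\beta\in(\eta^-,\eta): Z_\hp[\beta]\cap\eta=\beta\}.\]
This set is in $N$, and it is club in $\eta$ because $\eta$ is regular in $N$. We have $\eta\in Z_\hp[\eta^-]$ by Fact \ref{split}(1). So every $\beta\in C_\eta$ is a station with $\beta^\sharp=\eta$.

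\begin{lemma}\label{block}
Let $j\colon\beta\to\lambda$ be suitable, and let $\eta$ be the least strong cardinal of $\mH$ above $\beta$. Then $j$ has an admissible extension $j'\colon\eta\to\lambda$ in $N[G]$. If $\beta<\beta^\sharp$, then we can arrange that $j'(\beta)>\beta$.
\end{lemma}

\begin{proof}
Work in $N[G]$. Let $\theta=c(\eta)$, and let $\langle\beta_i:i<\theta\rangle$ be an increasing continuous sequence from $C_\eta\setminus(\beta+1)$ which is cofinal in $\eta$. Note that $\eta$ and $\theta$ belong to $Z_\hp[\beta]$. Using the Axiom of Choice, we pick an increasing chain of suitable maps $j_i\colon\beta_i\to\lambda$ which extend $j$.

At the first step and at successor steps, apply Theorem \ref{continue} to the map constructed so far. Let $\beta_i$ be the next domain, and take a cut $\gamma\in(\beta_i,\eta)$. By Theorem \ref{member}, $J\rest\beta_i\in N[G]$. This map is admissible, and its range is bounded by $J(\beta_i)<\hat\jmath(\eta)$. So a suitable extension exists in $N[G]$, and we choose one. At the first step, if $\beta<\beta^\sharp$, we choose one which moves $\beta$.

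At a limit $i<\theta$, let $j_i$ be the union of the earlier maps. It is admissible by Corollary \ref{limit}. Its range is a union of fewer than $\theta$ bounded subsets of $\hat\jmath(\eta)$. Since $\hat\jmath$ fixes $c$,
\[\cf^{N[G]}(\hat\jmath(\eta))=\hat\jmath(\theta).\]
So $j_i$ is suitable provided that $\hat\jmath(\theta)\geq\theta$. If $\theta<\eta$, then $\theta<\beta_0$, and the inequality holds because $j_0$ is order preserving on $\beta_0$. If $\theta=\eta$, it holds because $\hat\jmath(\eta)$ is the least strong cardinal above $j_0(\eta^-)\geq\eta^-$.

Finally, $j'=\bigcup_{i<\theta}j_i$ is admissible by Corollary \ref{limit}.
\end{proof}

Fix $\beta\in C_\delta$. The identity on $\beta$ is suitable, and $\beta<\beta^\sharp$. By Lemma \ref{block}, it extends to an admissible map which is defined up to the next strong cardinal and moves $\beta$.

Continue by recursion in $N[G]$ along the markers up to $\lambda$. An admissible map whose domain is a nonzero marker below $\lambda$ is automatically suitable, so Lemma \ref{block} applies at successor steps. At limit steps we take unions and use Corollary \ref{limit}. The result is an admissible $j\colon\lambda\to\lambda$ in $N[G]$ whose least moved ordinal is $\beta$.

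We have $\mH|\lambda\subseteq Z_\hp[\lambda]$, and $\hat\jmath$ fixes $\lambda$ and $A$. Therefore
\[\hat\jmath\rest(\mH|\lambda)\colon\mH|\lambda\to\mH|\lambda\]
is elementary, has critical point $\beta$, and fixes $A$. It is determined by $j$ and the canonical wellorder of $\mH|\lambda$, so it belongs to $N[G]$.

For the last assertion, let $M\in\HOD^{N[G]}$ be transitive with $\omega_1\in M$. Since $\xi$ is a limit of strong cardinals of $\mH$, we have $M\in\mH|\lambda$ for some such $\lambda$. Apply the above with $A=M$ and $\delta=\omega_1$. Restricting to $M$ gives elementary embeddings from $M$ to $M$ with club many critical points below $\omega_1$. This completes the proof of Theorem \ref{main}.\qed

\end{document}
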